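\documentclass[amsmath,amssymb,10pt,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{D0 Matrix Mechanics: Exact Solutions Taking the Fuzzy Cylinder\\
to Fuzzy Spheres of Any Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix model of D0-branes in a constant RR flux has both the fuzzy cylinder
and infinite towers of fuzzy spheres among its static solutions. Patil proposed
that the former decays into the latter, using an approximate trajectory that
needs weak flux, small spin and a contact interaction added by hand. We prove
that the unmodified equations of motion contain this transition. For every flux,
every radius and every spin $j$, there are exact real-time solutions that start
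arbitrarily close to the cylinder at rest and pass arbitrarily close, in operator
norm, to the tower of spin $j$ spheres. If the radius exceeds the flux parameter,
the surface seen by a probe brane changes from a cylinder into infinitely many
disjoint spheres. Energy conservation forces these spheres to arrive in motion.
We also prove that, among the real periodic axisymmetric solutions we consider,
only the static cylinders never tear into finite blocks.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

A smooth surface has to become singular in order to change its topology. A
surface described by matrices does not, since matrices representing different
topologies can be joined by smooth paths. Madore and Saeger \cite{MS} exhibited
such a path between a sphere and a torus, and left open which equations of motion
would produce it. D0-brane mechanics supplies natural equations. In an RR
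background the branes expand into fuzzy spheres \cite{Myers}, and with infinitely
many branes they can also form a fuzzy cylinder \cite{Patil1}. One can then ask
whether time evolution takes one of these spaces to the other.

\subsection{Known Topological Transitions}

The best understood transitions are those between collections of spheres. Jatkar,
Mandal, Wadia and Yogendran \cite{JMWY} found the tachyons that drive mergers in
the present model, and studied their dynamics in one and two parameter
truncations. When a mass term is added, Euclidean solutions joining different
collections are governed by Nahm's equations \cite{BHP,YY,KSS}. Accretion and
mergers of spheres have recently been studied with Monte Carlo simulations
\cite{Hrmo}.

Berenstein and Dzienkowski \cite{BD} gave topology a precise meaning away from the
commutative limit. Building on an index of Hastings and Loring \cite{HL}, they
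attach a surface to any three hermitian matrices, and they applied this to
numerical solutions. Changes of this surface also occur along families of
rotating solutions as the angular momentum is varied \cite{BDL}.

Patil \cite{Patil2} considered a transition in which the Lie algebra itself
changes. Let $\kappa>0$ be the flux parameter and put $X_\pm=X_1\pm iX_2$. The
fuzzy cylinder of radius $\rho$ acts on $\ell^2(\mathbb Z)$ by
\begin{equation}\label{cyl}
X^{\rm cyl}_+|n\rangle=\rho\,|n+1\rangle,\qquad
X^{\rm cyl}_3|n\rangle=2\kappa n\,|n\rangle .
\end{equation}
Let $J_i$ be the spin $j$ generators and $p=2j+1$. The tower of spin $j$ spheres is
\begin{equation}\label{sph}
X^{\rm sph}_+=\kappa\bigoplus_{w\in\mathbb Z}J_+,\qquad
X^{\rm sph}_3=\kappa\bigoplus_{w\in\mathbb Z}\bigl(J_3+p+1+2pw\bigr),
\end{equation}
where block $w$ is spanned by $|pw+1\rangle,\dots,|pw+p\rangle$. The interpolation
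between these in \cite{Patil2} takes $\rho=\kappa\sqrt{j(j+1)}$, $\kappa\to0$ and
$j$ not too large. Even then it violates the equations of motion near the poles
of the spheres, and a source proportional to a delta function in time is
introduced to compensate. Whether a true classical solution exists was left
undecided there, and we know of no later work that decides it.

\subsection{Can the Cylinder Decay Unaided?}

It can. To state the result we use the \emph{emergent surface} of \cite{BD},
\begin{equation}\label{surface}
\Sigma=\{x\in\mathbb R^3:\ \ker H(x)\neq0\},\qquad
H(x)=\sum_{i=1}^3\sigma_i\otimes(X_i-x_i),
\end{equation}
which is the set of positions at which a probe brane has a massless fermion.

\begin{theorem}\label{main}
Let $\kappa,\rho,\delta>0$ and $j\in\{\frac12,1,\frac32,\dots\}$. There are an
exact solution $X_i(t)$ of the equations of motion (\ref{eom}) and the Gauss law
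(\ref{gauss}), defined for all $t$, a time $T>0$, and a constant diagonal gauge
transformation $\Omega$ with entries $\pm1$, such that in operator norm
\begin{equation}\label{claim}
\|X_i(0)-X_i^{\rm cyl}\|<\delta,\qquad \|\dot X_i(0)\|<\delta,\qquad
\|X_i(T)-\Omega X_i^{\rm sph}\Omega\|<\delta .
\end{equation}
At some instant within $3/\kappa$ of $T$, the matrices are exactly a direct sum
of irreducible blocks of size $2j+1$. If $\rho>\kappa$ and $\delta$ is small, then
$\Sigma$ is diffeomorphic to $S^1\times\mathbb R$ at time $0$, and is an infinite
disjoint union of smooth two-spheres at time $T$.
\end{theorem}

The decay has two stages. The cylinder first contracts slowly until it is very
thin. It then becomes unstable, and the instability inflates it into the spheres.
The main difficulty is to aim this instability, which has $2j$ independent
directions, at round spheres of the prescribed spin. We do so with a degree
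argument and a sharp inequality.

Section II fixes the model. Section III reduces it to a lattice and gives the
solution for a cylinder of zero radius in closed form. Section IV proves
(\ref{claim}). Section V identifies the topologies, and shows that tearing also
occurs for solutions that are not specially aimed (Theorem \ref{tear}).

\section{The Model}

We use the action and conventions of \cite{JMWY,Patil2},
\begin{equation}
S=T_0\int dt\,{\rm Tr}\Bigl(\tfrac12\dot X_i\dot X_i+\tfrac14[X_i,X_j][X_i,X_j]
-\tfrac{i}{3}\kappa\,\epsilon_{ijk}X_i[X_j,X_k]\Bigr).
\end{equation}
Its equations of motion are
\begin{equation}\label{eom}
\begin{split}
\ddot X_+&=\tfrac12[X_+,[X_+,X_-]]+[X_3,[X_+,X_3]+2\kappa X_+],\\
\ddot X_3&=\tfrac12[X_+,[X_3,X_-]]+\tfrac12[X_-,[X_3,X_+]]+\kappa[X_+,X_-],
\end{split}
\end{equation}
and they are accompanied by the constraint
\begin{equation}\label{gauss}
[\dot X_i,X_i]=0 .
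\end{equation}
For infinite matrices we take these equations as the definition of the model,
without the central terms allowed in \cite{Patil1}. All our matrices are
tridiagonal, so every product is well defined and no infinite trace is needed.

If $X_i(t)$ is a solution with flux $1$, then $\kappa X_i(\kappa t)$ is a solution
with flux $\kappa$. We therefore set $\kappa=1$ from now on.

\section{The Ansatz}

Following \cite{Patil2} we take $X_3$ diagonal and $X_+$ a weighted shift. Such
matrices describe axisymmetric branes (see also \cite{Hya}). Unlike
\cite{Patil2}, we let every weight evolve independently:
\begin{equation}\label{ansatz}
X_+|n\rangle=a_n(t)\,|n+1\rangle,\qquad
X_3|n\rangle=\bigl(2n+\zeta_n(t)\bigr)|n\rangle .
\end{equation}
Here $a_n$ and $\zeta_n$ are real and have period $p\ge2$, and $\sum\zeta_n=0$.
Sums over $n$ run over one period. We call $a_n$ the \emph{link} between sites $n$
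and $n+1$, and write
\[
f_n=a_n^2,\qquad v_n=(D\zeta)_n=\zeta_{n+1}-\zeta_n,\qquad\text{so that}\quad
\textstyle\sum v_n=0 .
\]
Then $[X_3,X_+]|n\rangle=(2+v_n)a_n|n+1\rangle$ and
$[X_+,X_-]|n\rangle=(f_{n-1}-f_n)|n\rangle$. The Gauss law holds identically,
because $[\dot X_3,X_3]=0$ and $[\dot X_+,X_-]=-[\dot X_-,X_+]$. Equations
(\ref{eom}) are equivalent to
\begin{equation}\label{lattice}
\begin{split}
\ddot a_n&=\tfrac12a_n(f_{n+1}-2f_n+f_{n-1})-a_nv_n(2+v_n),\\
\ddot\zeta_n&=f_n(1+v_n)-f_{n-1}(1+v_{n-1}).
\end{split}
\end{equation}
No approximation has been made, so any solution of (\ref{lattice}) solves the full
matrix equations.

Let $\mathbb R^p_0$ denote the sequences of zero mean, and let
$q=(a,\zeta)\in\mathbb R^p\oplus\mathbb R^p_0$, with the Euclidean norm. This norm
controls operator norm differences of the $X_i$. The system (\ref{lattice}) is
$\ddot q=-\nabla V$, where
\begin{equation}\label{V}
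V=U+W,\qquad U=\sum f_nv_n,\qquad
W=\tfrac18\sum(f_{n+1}-f_n)^2+\tfrac12\sum f_nv_n^2 .
\end{equation}
The term $U$ is cubic in $q$, while $W$ is quartic and non-negative. Since
$\sum v_n=0$ and $v+\frac12v^2\ge-\frac12$,
\[
V\ge\tfrac18|Df|^2-\tfrac12\sum(f_n-\min f)\ge\tfrac18|Df|^2-\tfrac12p^{3/2}|Df| .
\]
Thus $V$ is bounded below, and conservation of $\frac12|\dot q|^2+V$ shows that all
solutions exist for all time. Changing the sign of any link preserves $U$ and $W$.
These sign changes are the gauge transformations $\Omega$ of Theorem \ref{main}.

\subsection{The Cylinder and its Modes}

The cylinder is $c_\rho=(\rho\mathbf 1,0)$, with $\mathbf 1=(1,\dots,1)$. Both $U$
and $W$, and their gradients, vanish there.\footnote{The nonzero energy density
assigned to the cylinder in \cite{Patil2} reflects the failure of cyclicity of the
trace for the unbounded operator $X_3$. We use only the conserved energy of
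(\ref{lattice}).} Expanding (\ref{V}), the Hessians of $U$ and $W$ at $c_\rho$ are
$2\rho\mathcal S$ and $\rho^2\mathcal S^2$, where
\[
\mathcal S(\alpha,\zeta)=(D\zeta,\,D^{T}\alpha).
\]
The eigenvalues $\mu$ of $\mathcal S$ are $0$ and $\pm2\sin(\pi k/p)$ for
$k=1,\dots,p-1$. The normal modes are therefore independent of $\rho$, and their
squared frequencies are
\begin{equation}\label{modes}
\lambda_\mu(\rho)=\rho\mu\,(\rho\mu+2).
\end{equation}
Let $E^-$ be the negative eigenspace of $\mathcal S$, and $P$ the orthogonal
projection onto it. Explicitly,
\begin{equation}\label{Eminus}
E^-=\bigl\{(\alpha,\,-(D^TD)^{-1/2}D^T\alpha):\ \alpha\in\mathbb R^p_0\bigr\}.
\end{equation}
For $\rho<1$ all $p-1$ of these modes are unstable. For $\rho\sin(\pi/p)>1$ none
is. The radius used in \cite{Patil2} lies in the second range when $j\ge1$, so that
cylinder has no tachyon of period $p$ to roll down. This is why our solutions
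begin by contracting.

\subsection{A Warm Up: the Cylinder of Zero Radius}

Define $q^*=(a^*,\zeta^*)$ by
\[
a_n^*=\sqrt{n(p-n)},\qquad \zeta^*_n=\tfrac{p+1}{2}-n\qquad(1\le n\le p).
\]
Substituting in (\ref{ansatz}) gives the tower (\ref{sph}). The link $a^*_0=a^*_p$
vanishes, and $v_n^*=-1$ on all other links. We also have
\begin{equation}\label{star}
f^*_n-f^*_{n-1}=2\zeta_n^*,\qquad |a^*|^2=2|\zeta^*|^2,\qquad
|q^*|^2=\tfrac14p(p^2-1).
\end{equation}
Direct differentiation then gives
\begin{equation}\label{grad}
\nabla U(q^*)=-2q^*,\qquad\nabla W(q^*)=2q^* ,
\end{equation}
so $U(q^*)=-\frac23|q^*|^2$ and $W(q^*)=\frac12|q^*|^2$. By homogeneity,
$q=b(t)q^*$ is a solution whenever $\ddot b=2b^2(1-b)$. At zero energy this
integrates to
\begin{equation}\label{rational}
q=b(t)\,q^*,\qquad b(t)=\frac{12}{9+4t^2}.
\end{equation}
In each block $X_+=bJ_+$ and $X_3=(2-b)J_3+{\rm const}$, an instance of the
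familiar linear ansatz \cite{KT}. The solution (\ref{rational}) emerges from the
cylinder of zero radius, an evenly spaced line of D0-branes, and is exactly the
tower at $t=-\sqrt3/2$.

The tower is not at rest at that moment, and this is unavoidable. Since
$V(c_\rho)=0$ and $V(q^*)=-p(p^2-1)/24$, a solution leaving the cylinder at rest
must reach the tower with kinetic energy $p(p^2-1)/24$ per period. No solution of
(\ref{lattice}) can tend to the static cylinder in the past and the static tower
in the future.

The warm up does not yet describe the decay of a genuine cylinder. The solution
(\ref{rational}) lies in the invariant subspace $a_0=\dot a_0=0$, so it is torn
from the start. The uniform contraction $q=c_{\rho-\nu t}$ is also an exact
solution, but it passes straight through $q=0$ and stays uniform. We have to
construct true solutions that follow the second motion and then switch to the
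first.

\section{The Decay of the Fuzzy Cylinder: A Classical Transition}

\subsection{From a Thin Cylinder to the Spheres}

Consider a cylinder of radius $\varepsilon\le\frac12$. The substitution
$q(t)=\varepsilon\tilde q(\sqrt\varepsilon\,t)$ turns $c_\varepsilon$ into $c_1$, and
turns the equation of motion into
\begin{equation}\label{scaled}
\ddot{\tilde q}=-\nabla U(\tilde q)-\varepsilon\nabla W(\tilde q),
\end{equation}
which also makes sense at $\varepsilon=0$. For all $\varepsilon\in[0,\frac12]$ the
Hessian at $c_1$ is negative on $E^-$ and non-negative on its complement.

We use the unstable manifold theorem in the form that allows centre directions
\cite{Kelley,HPS}. For each small $\xi\in E^-$ there is exactly one solution of
(\ref{scaled}) which stays near $(c_1,0)$ in phase space for $t\le0$, converges to
it exponentially as $t\to-\infty$, and has $P(\tilde q(0)-c_1)=\xi$. Its data at
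$t=0$ are continuous in $(\xi,\varepsilon)$, and
\begin{equation}\label{tangent}
\tilde q(0)=c_1+\xi+O(|\xi|^2)
\end{equation}
uniformly in $\varepsilon$. These solutions have zero energy. We call them, and
their time translates, the \emph{unstable solutions} of the cylinder.

\begin{proposition}\label{thin}
Let $t_1,\delta>0$. For every sufficiently small $\varepsilon>0$, some unstable
solution of $c_\varepsilon$ lies within $\delta$ of $b(t)q^*$ for $|t|\le t_1$, up to
signs of links.
\end{proposition}

To prove this we separate size from shape, as McGehee did for triple collisions
\cite{McG}. Put $r=|q|$ and $\theta=q/r$. A zero energy solution satisfies
\begin{equation}\label{virial}
\frac{d}{dt}(r\dot r)=|\dot q|^2-3U(q)-4W(q)=\tfrac52|\dot q|^2-W(q).
\end{equation}
While $\dot r>0$ we use $r$ as the independent variable, denote $d/dr$ by a prime,
and define
\[
\Psi=\frac{\dot r^2}{2r^3}.
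\]
This quantity is unchanged by the rescaling above. Since
$|\dot q|^2=\dot r^2(1+r^2|\theta'|^2)$, equation (\ref{virial}) and energy
conservation become
\begin{align}
\Psi'&=5r\Psi|\theta'|^2-W(\theta),\label{A}\\
\Psi\,(1+r^2|\theta'|^2)&=-U(\theta)-rW(\theta).\label{B}
\end{align}
We write
\[
\theta^*=\frac{q^*}{|q^*|},\qquad \Psi_*=-U(\theta^*)=\frac{2}{3|q^*|},\qquad
W_*=W(\theta^*).
\]
The solution (\ref{rational}) has $\theta=\theta^*$ and $\Psi=\Psi_*-rW_*$ for
$t<0$. The next two lemmas will trap $\Psi$ at this value from below and from
above.

\begin{lemma}\label{cubic}
A zero energy solution of $\ddot q=-\nabla U$ with $\dot r>0$ initially keeps
$\dot r>0$ and reaches every larger radius. Along it $\Psi$ is non-decreasing, and
$\lim_{r\to\infty}\Psi\ge\Psi_*$.
\end{lemma}

\pf Equations (\ref{A}) and (\ref{B}) hold with $W$ omitted. They show that $\Psi$
is non-decreasing and bounded, with a limit $\Psi_\infty>0$. The velocity is
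bounded while $r$ is, and $\dot r\ge{\rm const}\cdot r^{3/2}$, so every radius is
reached.

Let $r_k\to\infty$ be reached at times $t_k$. The functions
$r_k^{-1}q(t_k+r_k^{-1/2}t)$ are zero energy solutions with bounded data at $t=0$.
A subsequence converges for small $t\ge0$ to a solution with
$\Psi\equiv\Psi_\infty$. By (\ref{A}) the limit has constant shape $\theta$. Hence
$\nabla U(\theta)$ is parallel to $\theta$, and $-U(\theta)=\Psi_\infty$ by
(\ref{B}). Euler's identity gives $\nabla U(\theta)=-3\Psi_\infty\theta$, so
$\bar q=2\theta/(3\Psi_\infty)$ satisfies $\nabla U(\bar q)=-2\bar q$. In
components,
\[
a_n(1+v_n)=0,\qquad f_n-f_{n-1}=2\zeta_n .
\]
Since $\sum v_n=0$, some link vanishes. The vanishing links cut the period into
blocks of sizes $p_1,\dots,p_m$. Within a block $\zeta$ decreases in unit steps by
the first equation, and sums to zero by the second. Each block is therefore, up to
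signs, the configuration $q^*$ for its own size. By (\ref{star}),
\[
|\bar q|^2=\tfrac14\sum_k p_k(p_k^2-1)\le\tfrac14p(p^2-1)=|q^*|^2 ,
\]
and so $\Psi_\infty=2/(3|\bar q|)\ge\Psi_*$. \eop

\begin{lemma}\label{ineq}
Let $\Gamma$ be the set of unit vectors $\theta=(a,\zeta)$ with all $a_n\ge0$ and
$f_n=f_0+\chi f_n^*$ for some $\chi\ge0$. There is a constant $A>0$ such that
\[
-U(\theta)\le\Psi_*-A\,|\theta-\theta^*|^2\qquad\text{for all }\theta\in\Gamma .
\]
\end{lemma}

\pf The normalization gives $\chi=(1-pa_0^2-|\zeta|^2)/|a^*|^2$, so $\Gamma$ is
continuously parametrized by $(a_0,\zeta)$ in the compact set $a_0\ge0$,
$pa_0^2+|\zeta|^2\le1$. Summing by parts and using (\ref{star}),
\[
-U(\theta)=2\chi\,\zeta^*\!\cdot\zeta
=\bigl(1-pa_0^2-|\zeta|^2\bigr)\frac{\zeta^*\!\cdot\zeta}{|\zeta^*|^2}.
\]
The unique maximum is at $a_0=0$, $\zeta=\zeta^*/(\sqrt3|\zeta^*|)$, which is the
point $\theta^*$. There the gradient in $(a_0,\zeta)$ vanishes and the Hessian is
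negative definite. The parametrization is smooth near this point, because
$f_n^*>0$ on all links except $n=0$. The inequality follows near $\theta^*$, and
then on all of $\Gamma$ by compactness. \eop

\noindent\emph{Proof of Proposition \ref{thin}.} By (\ref{grad}), $\theta^*$ is a
critical point of $W$ on the unit sphere. Hence there are constants $M,B$ such that
\begin{equation}\label{Wbound}
0\le W(\theta)\le M,\qquad |W(\theta)-W_*|\le B|\theta-\theta^*|^2
\end{equation}
for all unit $\theta$. Fix $R>0$ so small that $MR\le\Psi_*/4$, $3BR<A$ and
$2BR<\frac52\Psi_*$. Let $0<\eta\le\Psi_*/4$. We consider the unstable solutions
whose label $\xi$ lies on a small fixed sphere $\mathbb S\subset E^-$, which has
dimension $p-2$.

\emph{Step 1: all of them reach $r=R$.} For $\varepsilon=0$ in (\ref{scaled}),
the derivative of $r\dot r$ is $\frac52|\dot q|^2$, and $r\dot r\to0$ in the far
past. So $\dot r>0$ at $t=0$ and Lemma \ref{cubic} applies. The open sets
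$\{\xi\in\mathbb S:\Psi>\Psi_*-\eta\text{ at radius }K\}$ increase with $K$ and cover
$\mathbb S$. By compactness one value of $K$ works for all $\xi$. By continuous
dependence the same $K$ works for all small $\varepsilon$, with $\dot r>0$ from
$t=0$ until that radius is reached.

In the original variables this says that
\begin{equation}\label{lower}
\Psi(r_1)>\Psi_*-\eta,\qquad r_1=K\varepsilon ,
\end{equation}
and we take $\varepsilon$ so small that $r_1<R$. From (\ref{A}) we have
$\Psi'\ge-M$, so $\Psi\ge\Psi_*/2$ on $[r_1,R]$. Every solution in the family thus
reaches $r=R$ with $\dot r>0$ throughout, at a time $t_R(\xi)$ that is continuous
in $\xi$.

\emph{Step 2: one of them reaches $\Gamma$.} Let $g\in\mathbb R_0^p$ be $f$ minus its
mean. If $g=0$ then $U=0$. For $0\le t\le t_R(\xi)$, however,
$U=-\frac12|\dot q|^2-W<0$. So $g/|g|$ is defined at all these times.

At $t=0$, (\ref{Eminus}) and (\ref{tangent}) give
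$g=\varepsilon^2(2\alpha+O(|\xi|^2))$, where $\alpha$ is the first component of
$\xi$. The map $\xi\mapsto g/|g|$ from $\mathbb S$ to the unit sphere of
$\mathbb R^p_0$ is therefore homotopic to the homeomorphism
$\xi\mapsto\alpha/|\alpha|$. Evaluating it at the times $s\,t_R(\xi)$, $0\le s\le1$,
extends the homotopy to the map at radius $R$. That map is consequently onto. (For
$p=2$ both spheres consist of two points, and the map is unchanged by a homotopy.)

Choose $\xi$ so that, at radius $R$, $g$ is a positive multiple of its value at
$q^*$. Then $f_n-f_0$ is a positive multiple of $f_n^*$. After changing signs of
links we have $\theta(R)\in\Gamma$.

\emph{Step 3: this solution is close to (\ref{rational}).} Put
\[
d=|\theta(R)-\theta^*|,\qquad I=\int_{r_1}^R r|\theta'|^2\,dr .
\]
By Cauchy--Schwarz, $|\theta(r)-\theta^*|^2\le2d^2+2I\log(R/r)$. Since
$\int_0^R\log(R/r)\,dr=R$, (\ref{Wbound}) gives
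\begin{equation}\label{intW}
\int_{r_1}^RW(\theta)\,dr\le RW_*+2BR\,(d^2+I).
\end{equation}
Integrating (\ref{A}), and using (\ref{lower}) and $\Psi\ge\Psi_*/2$, we get
\begin{equation}\label{below}
\Psi(R)\ge\Psi_*-\eta+\tfrac52\Psi_*I-RW_*-2BR\,(d^2+I).
\end{equation}
On the other hand (\ref{B}), Lemma \ref{ineq} and (\ref{Wbound}) give
\begin{equation}\label{above}
\Psi(R)\bigl(1+R^2|\theta'(R)|^2\bigr)\le\Psi_*-Ad^2-RW_*+BRd^2 .
\end{equation}
Comparing the two,
\[
(A-3BR)\,d^2+\bigl(\tfrac52\Psi_*-2BR\bigr)I+\Psi(R)R^2|\theta'(R)|^2\le\eta .
\]
All three coefficients are bounded below by positive constants independent of
$\eta$ and $\varepsilon$. Hence $d$ and $\theta'(R)$ are $O(\sqrt\eta)$. Then
(\ref{below}) and (\ref{above}) give $\Psi(R)=\Psi_*-RW_*+O(\eta)$.

The position and velocity at radius $R$ are thus within $O(\sqrt\eta)$ of those of
(\ref{rational}) when it first reaches that radius. The radius $R$ is fixed and
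$\eta$ is arbitrary, so continuous dependence on initial data completes the proof.
\eop

\subsection{From Any Cylinder to a Thin One}

The contracting cylinder passes through a range of radii in which it is unstable,
so small errors could destroy it too early. We avoid this by prescribing the
unstable components at the end of the contraction, in the manner of Shilnikov's
boundary value problem \cite{Sh}. Some care is needed because modes turn from
oscillating to unstable along the way.

\begin{proposition}\label{drift}
Let $0<\varepsilon<\min(\rho,\frac12)$, and let $\gamma$ be an unstable solution of
$c_\varepsilon$, with its time origin chosen sufficiently early. For small $\nu>0$
put $L=(\rho-\varepsilon)/\nu$. There are solutions $q^\nu$ of (\ref{lattice}) with
\[
q^\nu(-L)=c_\rho+O(\nu^2),\qquad \dot q^\nu(-L)=O(\nu),\qquad
(q^\nu,\dot q^\nu)(0)\to(\gamma,\dot\gamma)(0)\quad\text{as }\nu\to0 .
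\]
\end{proposition}

\pf In this proof we use the reversed time $\tau=-t\in[0,L]$, dots denote
$d/d\tau$, and constants $C$ are independent of $\nu$. Put
$\varrho=\varepsilon+\nu\tau$ and $q=c_\varrho+y$. As $c_\varrho$ is an exact
solution, the components of $y$ in an orthonormal eigenbasis of $\mathcal S$ obey
\begin{equation}\label{lin}
\ddot y_\mu+\lambda_\mu(\varrho)\,y_\mu=h_\mu
\end{equation}
with $h=N(\varrho,y)$. Here $N$ is a polynomial with no constant or linear term in
$y$.

Fix $\varepsilon'$ with $\varepsilon<\varepsilon'<\min(\rho,1)$, and put
$\tau_0=(\varepsilon'-\varepsilon)/\nu$. By (\ref{modes}) there is a $\beta>0$ such that
$\lambda_\mu\le-2\beta^2$ on $[0,\tau_0]$ for all $\mu<0$. Define
\[
\omega(\tau)=\max(e^{-\beta\tau},\nu^2),
\]
and take $\nu$ so small that $e^{-\beta\tau_0}\le\nu^2$. We claim that for
$\xi\in E^-$ and $|h|\le h_0\omega^2$, the linear equation (\ref{lin}) has a solution,
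depending linearly on $(\xi,h)$, with
\begin{equation}\label{linest}
Py(0)=\xi,\qquad |y|\le C(|\xi|+h_0)\,\omega .
\end{equation}
We treat one mode at a time, dropping its index.

\emph{Modes with $\mu\ge0$.} Here $\lambda\ge0$ and $\dot\lambda\ge0$. Impose
$y(L)=\dot y(L)=0$. The quantity $e=\dot y^2+\lambda y^2$ satisfies
$\dot e\ge-2\sqrt e\,|h|$, so $|\dot y(\tau)|\le\int_\tau^L|h|$. Integrating again,
\[
|y|\le h_0\Bigl(\frac{e^{-2\beta\tau}}{4\beta^2}+\frac{\nu^4L^2}{2}\Bigr)\le Ch_0\omega .
\]

\emph{Modes with $\mu<0$, while unstable.} We have $\lambda\le0$ on $[0,\tau_1]$,
where $\tau_1=\min(L,(2/|\mu|-\varepsilon)/\nu)\ge\tau_0$. On this interval impose
$y(0)=\xi$ and $\dot y(\tau_1)=0$. With these boundary conditions the operator
$\mathcal L=-d^2/d\tau^2-\lambda$ is invertible and obeys the maximum principle.
Let
\[
\phi(\tau)=e^{-\beta\tau_0}\cosh\bigl(\beta\max(\tau_0-\tau,0)\bigr).
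\]
This is a $C^1$ function with $\phi(0)\ge\frac12$, $\dot\phi(\tau_1)=0$ and
$\phi\le\omega$. It satisfies $\mathcal L\phi\ge\frac12\beta^2e^{-\beta\tau}$ for
$\tau<\tau_0$, and $\mathcal L\phi\ge0$ afterwards. Also
$\mathcal L[\frac12\tau(2\tau_1-\tau)]\ge1$. Since $\omega^2\le e^{-\beta\tau}+\nu^4$
before $\tau_0$ and $\omega^2=\nu^4$ after it, comparison gives
\[
|y|\le2\bigl(|\xi|+h_0/\beta^2\bigr)\phi+\tfrac12h_0\nu^4\,\tau(2\tau_1-\tau)
\le C(|\xi|+h_0)\,\omega .
\]

\emph{Modes with $\mu<0$, while oscillating.} If $\tau_1<L$, continue the solution
to $[\tau_1,L]$ as an initial value problem. There $\lambda\ge0$, $\dot\lambda\ge0$
and $\omega=\nu^2$. The quantity $F=y^2+\dot y^2/(\lambda+\nu^2)$ satisfies
\[
\dot F\le\frac{2\nu^2y\dot y+2\dot yh}{\lambda+\nu^2}\le\nu F+\frac{2|h|}{\nu}\sqrt F .
\]
As $\dot y(\tau_1)=0$ and $\nu L\le\rho$, it follows that
\[
|y|\le\sqrt F\le e^{\rho/2}\bigl(|y(\tau_1)|+Lh_0\nu^3\bigr)\le C(|\xi|+h_0)\,\nu^2 .
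\]
This proves (\ref{linest}).

Now put $\|y\|_\omega=\sup|y|/\omega$. For $y,\tilde y$ in the unit ball of this norm,
\[
|N(\varrho,y)-N(\varrho,\tilde y)|\le
C\bigl(\|y\|_\omega+\|\tilde y\|_\omega\bigr)\|y-\tilde y\|_\omega\,\omega^2 .
\]
By (\ref{linest}) and the contraction principle, for all $|\xi|$ below a threshold
independent of $\nu$, the nonlinear equation has a solution with $Py(0)=\xi$ and
$|y|\le C|\xi|\omega$. The equation gives the same bound for $\ddot y$.
Interpolation on unit intervals, on which $\omega$ varies by a bounded factor, then
gives it for $\dot y$.

Choose the time origin of $\gamma$ so early that $\xi=P(\gamma(0)-c_\varepsilon)$ is
as small as required, and let $q^\nu=c_\varrho+y$ for this $\xi$. At $\tau=L$ we have
$\omega=\nu^2$, which gives the first two assertions. As $\nu\to0$, any limit of the
data at $\tau=0$ generates a solution with
$|q-c_\varepsilon|+|\dot q|\le C|\xi|e^{-\beta\tau}$ and $P(q(0)-c_\varepsilon)=\xi$. By
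the uniqueness statement of the unstable manifold theorem, this solution is
$\gamma$. \eop

We can now prove (\ref{claim}). Use Proposition \ref{thin} with $t_1=\frac32$ to
choose $\varepsilon<\min(\rho,\frac12)$ and an unstable solution $\gamma$ that follows
(\ref{rational}) as closely as we wish, up to signs. Apply Proposition \ref{drift}
to $\gamma$. For small $\nu$, the solution $q^\nu$ starts arbitrarily close to
$c_\rho$ with arbitrarily small velocity. By continuous dependence it follows
$\gamma$, and hence (\ref{rational}), through the whole window $|t|\le\frac32$.
This window contains the time $-\sqrt3/2$ at which (\ref{rational}) is the tower.
Moving the time origin to the start of the contraction gives (\ref{claim}).

\section{Topology Change: Emergent Surfaces and Tearing}

\subsection{The Initial and Final Surfaces}

For matrices of the form (\ref{ansatz}), $H(x)$ is a bounded perturbation of
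$\sigma_3X_3$, so it is self-adjoint with compact resolvent. The surface $\Sigma$ is
gauge invariant, and is invariant under rotations about the axis and translation by
$2p$ along it. We write $Y_i=X_i-x_i$, and use $\langle\cdot\rangle$ for the
expectation value in a normalized zero mode $\psi$. From $\{H,\sigma_i\}=2Y_i$ we get
\begin{equation}\label{mean}
\langle X_i\rangle=x_i ,
\end{equation}
so $\Sigma$ lies within a distance $\max|a_n|$ of the axis.

\emph{The tower.} The surface of one fuzzy sphere was found in \cite{BD}, and we
recall the computation. By rotational symmetry, place $x$ at height $z\ge0$ above
its centre. Then $H$ has two $1\times1$ blocks $j\mp z$, and $2\times2$ blocks with
determinants $-[z^2-(2m+1)z+j(j+1)]$ for $-j\le m<j$. These determinants never
vanish, since their discriminants are at most $1-8j<0$. So the surface is a round
sphere of radius $j$, on which the simple eigenvalue $j-z$ vanishes with nonzero
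gradient. In the tower the centres are $4j+2$ apart, so the spheres are disjoint.

\emph{The cylinder.} Surfaces of truncated cylinders have been plotted in
\cite{Syk}. For the infinite cylinder we need the following exact statement.

\begin{lemma}\label{tube}
For $\rho>1$, the surface of $c_\rho$ meets each ray leaving the axis at a right
angle in exactly one point, which is off the axis. There, zero is a simple
eigenvalue of $H$ with nonzero radial derivative.
\end{lemma}

\pf Take $x=(s,0,z)$ with $s\ge0$. The cylinder algebra gives
\[
H^2=Y_1^2+Y_2^2+Y_3^2-2(\sigma_1X_1+\sigma_2X_2),\qquad
\sigma_1X_1+\sigma_2X_2=H+s\sigma_1-\sigma_3Y_3 .
\]
For a zero mode, (\ref{mean}) gives $u:=\langle Y_1^2+Y_2^2\rangle=\rho^2-s^2$. This is
positive, because $X_2$ has no eigenvectors. The identity $\langle H^2\rangle=0$ reads
\[
2s\langle\sigma_1\rangle=u+\|(Y_3+\sigma_3)\psi\|^2-1 .
\]
Since $[Y_3+\sigma_3,X_2]=-2iX_1$ and $\|X_2\psi\|^2\le u$, the uncertainty relation
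gives $\|(Y_3+\sigma_3)\psi\|^2\ge s^2/u=\rho^2/u-1$. Hence
\[
2s\langle\sigma_1\rangle\ge u+\rho^2/u-2\ge2(\rho-1)>0 .
\]
There are thus no zero modes on the axis. Moreover $\partial_sH=-\sigma_1$ is
negative definite on every kernel, so all eigenvalues cross zero downwards as $s$
increases.

It remains to count the net number of crossings between $s=0$ and a fixed
$s_1>\rho$. This spectral flow is a homotopy invariant and is independent of $z$,
so take $z=1$. Replace $\rho$ by $\rho'$ and consider the rectangle $0\le s\le s_1$,
$0\le\rho'\le\rho$. On the side $\rho'=0$ we have $H^2=s^2+(X_3-1)^2>0$. On the side
$s=s_1$ there are no zero modes, by (\ref{mean}). On the side $s=0$, $H$ splits
into $2\times2$ blocks with eigenvalues $-1\pm\sqrt{4n^2+\rho'^2}$, exactly one of
which crosses zero as $\rho'$ grows. The fourth side therefore has exactly one net
crossing. All of its crossings are downward, so there is only one, and it is simple.
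\eop

The surface of $c_\rho$ is thus a smooth surface of revolution diffeomorphic to
$S^1\times\mathbb R$. For both the cylinder and the tower, $\Sigma$ is cut out
transversally by a simple eigenvalue. Modulo the period, it stays in a fixed
compact set when $q$ is slightly perturbed. By the implicit function theorem, all
nearby $q$ have diffeomorphic surfaces. Together with (\ref{claim}), this proves
the last assertion of Theorem \ref{main}.

\subsection{Tearing}

We say that a solution \emph{tears} when a link vanishes. At that instant the
matrices are exactly an infinite direct sum of finite blocks.

For the solutions of Theorem \ref{main}, the first equation of (\ref{lattice}) for
$n=0$ has the form $\ddot a_0=-k(t)a_0$. Along (\ref{rational}),
\[
k=(p-1)\,b\,\bigl(2+(p-2)b\bigr)\ge\tfrac43\qquad\text{for }|t|\le\tfrac32 .
\]
A solution following (\ref{rational}) closely enough has $k>(\pi/3)^2$ on this
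window of length $3$. By Sturm comparison, $a_0$ vanishes somewhere in the window.
The other links stay close to $\pm b\,a_n^*\neq0$, so the blocks at that instant are
irreducible and of size $p$. This completes the proof of Theorem \ref{main}.

Those solutions were aimed with care. Tearing itself needs no aiming, as the
following result shows. Convexity arguments of this kind are known for
axisymmetric membranes in the continuum \cite{Hoppe,Wong}.

\begin{theorem}\label{tear}
For any solution of (\ref{lattice}), the mean radius $G=\prod_n|a_n|^{1/p}$ is
concave on every time interval free of tears. Consequently:
(i) if $G(0)>0$ and $\dot G(0)<0$, the solution tears by the time
$G(0)/|\dot G(0)|$;
(ii) every non-static solution that tends to a cylinder of positive radius in the
past tears at a finite time, and then $G$ decreases up to the first tear;
(iii) up to signs, the only solutions that tear at no time are the static
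cylinders.
\end{theorem}

\pf Let a bar denote the average over a period, and put $\ell_n=\dot a_n/a_n$.
Divide the first equation of (\ref{lattice}) by $a_n$ and average. The second
difference of $f$ and the term linear in $v$ drop out, leaving
$\overline{\ddot a/a}=-\overline{v^2}$. Since $\dot G/G=\bar\ell$, we obtain
\begin{equation}\label{focus}
\frac{\ddot G}{G}=-\overline{v^2}-\overline{(\ell-\bar\ell\,)^2}\le0 .
\end{equation}
This gives concavity and (i). If $G$ is constant on an interval, (\ref{focus})
forces $v=0$ and $\ell=0$. Then (\ref{lattice}) forces $f_n$ to be independent of
$n$, and the solution is a static cylinder. A positive concave function on the whole
line is constant, which proves (iii). In case (ii), $G$ is concave, has a finite
limit in the past and is constant on no interval. It is therefore decreasing, and
(i) applies. \eop

\section{Closing Remarks}

The transition proposed in \cite{Patil2} is part of the classical dynamics of the
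D0 matrix model. It needs no contact interaction or tunnelling, and it holds at
every flux, radius and spin. Since $j$ is independent of $\rho$, a single cylinder
can decay into towers of every spin, according to how it is perturbed. The
conditions (\ref{claim}) are open, so each of these decays occurs for an open set
of initial data of (\ref{lattice}).

The result has limits. The tower is reached to any prescribed accuracy, and we do
not claim that it is reached exactly, except from zero radius. The spheres carry
the released binding energy and keep moving, so the new topology is established
for an interval of time and not for all later times. Within the periodic ansatz,
energy conservation rules out a static end state. Our solutions pass through a very
thin cylinder, and we have not estimated what fraction of perturbations lead to a
given spin. Finally, the analysis is entirely classical.

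It would be interesting to know whether a perturbation that is not periodic can
radiate the binding energy along the axis and leave the spheres at rest. The proof
of Lemma \ref{cubic} also exhibits a self-similar profile for every way of cutting
the period into blocks, which suggests that towers of mixed spins can be reached as
well.

\end{document}
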